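\documentclass[12pt,reqno]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\def\cH{\mathcal{H}}
\def\cM{\mathcal{M}}
\def\cR{\mathcal{R}}
\def\cU{\mathcal{U}}
\def\cL{\mathcal{L}}
\def\bC{\mathbb{C}}
\def\bR{\mathbb{R}}
\def\bM{\mathbb{M}}
\def\eps{\varepsilon}
\def\diag{\mathrm{diag}}
\def\lin{\mathrm{span}}
\def\Tr{\mathrm{Tr}\,}
\def\<{\langle}
\def\>{\rangle}

\begin{document}
\baselineskip=15pt
\allowdisplaybreaks

\title{Explicit anti Lie-Trotter formulas\\ and their range of validity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
For positive semidefinite matrices, Audenaert and Hiai proved that
$Z_p=(A^{p/2}B^pA^{p/2})^{1/p}$ converges as $p\to\infty$. They left open the general form of
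the limit and, beyond $2\times2$ matrices, the convergence of $G_p=(A^p\,\#\,B^p)^{2/p}$. We give
explicit formulas for both limits in every dimension, with the sharp error $O(1/p)$, and extend
them to compact operators. In finite von Neumann algebras we also find the limit for the Karcher
mean of any number of operators, and for every Kubo-Ando mean whose scalar limit exists. Finally,
we show that $Z_p$ converges for all positive $A,B$ in a von Neumann algebra exactly when the
algebra is finite of type I, and that $G_p$ does so exactly when the algebra is finite.
\end{abstract}

\section{Introduction}

Let $A,B$ be positive operators, let $\#$ denote the geometric mean, and put
$$
Z_p=Z_p(A,B):=(A^{p/2}B^pA^{p/2})^{1/p},\qquad G_p:=(A^p\,\#\,B^p)^{2/p}.
$$
For positive definite matrices the Lie-Trotter formula gives $\exp(\log A+\log B)$ as the common
limit of $Z_p$ and $G_p$ when $p\searrow0$. Limits as $p\to\infty$ are governed instead by spectral
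subspaces. The first example is Kato's theorem \cite{Ka} that $(A^p+B^p)^{1/p}$ tends to the
supremum of $A$ and $B$ in the spectral order.

Audenaert and Hiai \cite[Theorem 2.5]{AH} proved that $Z_p$ converges as $p\to\infty$ for all
positive semidefinite matrices. They expressed the limiting eigenvalues through maxima over
minors. They found the limit itself when $A$ has simple spectrum and the limiting eigenvalues are
maximal in the log-majorization order. For $G_p$ they proved convergence of the eigenvalues in
general, and of the matrices in size two. They asked for an explicit \emph{anti Lie-Trotter
formula}, for the convergence of $G_p$ in general, and for a description of the case where the
limit of $G_p$ has minimal eigenvalues. One motivation is the limit $z\to0$ of the
$\alpha$-$z$-R\'enyi divergences \cite{AD}.

Hiai \cite{Hi} later computed the limit of $\Phi(A^p)^{1/p}$ for positive linear maps $\Phi$, and
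that of $(A^p\,\#\,B)^{1/p}$. He recorded the convergence of $G_p$ as unknown, asked for the limit
of $(A^pBA^p)^{1/p}$, and suggested that $f(x^p)^{1/p}$ converges for every positive operator
monotone function $f$. Recently Aouichaoui and Lee \cite[Theorem 6.2]{AL} deduced from \cite{AH}
that $\bigl(A^p(\sum_kT_k^*B_k^pT_k)A^p\bigr)^{1/p}$ converges for matrices. Their argument does
not identify the limit.

We answer these questions. Write $E_A(I)$ for the spectral projection of $A$ for a set $I$, put
$P_a:=E_A(\{a\})$, and let $r(T)$ be the projection onto the closed range of $T$. The two formulas
are
\begin{align}
\lim_{p\to\infty}Z_p&=\sum_{a>0}a\int_0^\infty
r\bigl(P_a(E_A[0,a]\wedge E_B(b,\infty))\bigr)\,db, \label{F-Z}\\
\lim_{p\to\infty}G_p&=\int_0^\infty\bigvee_{a,b>0,\ ab>t}
\bigl(E_A[a,\infty)\wedge E_B[b,\infty)\bigr)\,dt. \label{F-G}
\end{align}
In particular, the limit of $Z_p$ commutes with $A$. For matrices, each right-hand side is computed
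by one Gaussian elimination followed by one Gram-Schmidt process.

We also determine how far the formulas extend. Both hold in norm for compact operators. In a finite
von Neumann algebra, \eqref{F-G} always holds, and \eqref{F-Z} holds if $A$ has pure point
spectrum. In a factor of type II$_1$ this condition on $A$ is necessary for $Z_p$ to converge
strongly for all $B$. In an algebra that is not finite, $G_p$ need not converge even weakly. More
generally, we determine all pairs of a von Neumann algebra and an operator mean $\sigma$ for which
$(A^p\,\sigma\,B^p)^{1/p}$ converges for all positive invertible $A,B$. We also obtain a formula
for the Karcher mean of several operators. We do not give a formula for the longer products
$A_1^{p/2}\cdots A_m^p\cdots A_1^{p/2}$, $m\ge3$, of \cite[Theorem 4.3]{AH}.

Several ingredients come from elsewhere. Locating the spectral subspaces of a limit by growth rates
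of vectors is in the spirit of \cite{Ka,HS}. The limit for the Karcher mean is described by the
Harder-Narasimhan filtration, which for multi-filtered vector spaces appears in the work of Faltings
and W\"ustholz \cite{FW}. The link between such filtrations and minimization in nonpositively curved
spaces is developed in \cite{KLM,Co}. Our treatment of supermodular functions on the projection
lattice follows the standard arguments of \cite{To}.

The paper has the following plan. Section \ref{S-Z} proves \eqref{F-Z}, and Section \ref{S-matrix}
gives its matrix form and the rate of convergence. Section \ref{S-mean} treats operator means and
proves \eqref{F-G}. Section \ref{S-Karcher} treats the Karcher mean. Section \ref{S-fail} contains
the counterexamples and the characterizations. Two technical arguments are placed in appendices.

\section{Limit of $(A^{p/2}B^pA^{p/2})^{1/p}$ as $p\to\infty$}\label{S-Z}

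All Hilbert spaces are separable and all operators are bounded. We identify a projection with its
range, and write $\xi\xi^*$ for the operator $\eta\mapsto\<\xi,\eta\>\xi$. If $(U_t)_{t>0}$ is a
decreasing family of projections vanishing for large $t$, then $X=\int_0^\infty U_t\,dt$ satisfies
$E_X(t,\infty)=\bigvee_{s>t}U_s$. This equals $U_t$ at each point of strong continuity of the family,
hence for all but countably many $t$.

On a finite von Neumann algebra $\cM$ we fix a faithful normal tracial state $\tau$; on the matrix
algebra $\bM_d$ it is $d^{-1}\Tr$. On bounded sets, strong convergence is equivalent to convergence in
$\|X\|_2=\tau(X^*X)^{1/2}$, and also in $\|X\|_1=\tau(|X|)$. Projections in $\cM$ satisfy
\begin{equation}\label{F-par}
\tau(P\vee Q)+\tau(P\wedge Q)=\tau(P)+\tau(Q).
\end{equation}
Consequently $0\le\tau(P\wedge Q)-\tau(P'\wedge Q)\le\tau(P-P')$ for $P'\le P$, so $\wedge$ is
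continuous along monotone sequences. They also satisfy the modular law
\begin{equation}\label{F-mod}
N\wedge(N'\vee F)=N'\vee(N\wedge F)\qquad\mbox{if }N'\le N.
\end{equation}
On any Hilbert space, \eqref{F-mod} holds when $N'$ has finite rank, because the sum of the subspaces
$N'$ and $F$ is then closed.

Let $(X_p)_{p\ge1}$ be a bounded family of positive operators. For $t>0$ define
$$
\cU_t:=\{\xi:E_{X_p}[0,t]\xi\to0\},\qquad\cL_t:=\{\xi:E_{X_p}(t,\infty)\xi\to0\},
$$
where, as always below, $p\to\infty$. These are closed and mutually orthogonal subspaces.

\begin{lemma}\label{L-crit}
\begin{itemize}
\item[(a)] If $\xi_p\to\xi$ and $c_p\xi_p\xi_p^*\le X_p^p$ with $c_p\ge0$ and $\lim c_p^{1/p}>t$,
then $\xi\in\cU_t$.
\item[(b)] If $\xi_p\to\xi$ and $\limsup\<\xi_p,X_p^p\xi_p\>^{1/p}<t$, then $\xi\in\cL_t$.
\item[(c)] Let $(U_s)_{s>0}$ be a decreasing family of projections such that $U_s\subset\cU_t$
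whenever $s>t$ and $U_s^\perp\subset\cL_t$ whenever $s<t$. Then $X_p\to\int_0^\infty U_t\,dt$ strongly.
\end{itemize}
\end{lemma}

\begin{proof}
For (a), test the inequality on $\eta=E_{X_p}[0,t]\xi_p$. This gives $c_p\|\eta\|^4\le t^p\|\eta\|^2$,
so $\eta\to0$. For (b), use $t^p\|E_{X_p}(t,\infty)\xi_p\|^2\le\<\xi_p,X_p^p\xi_p\>$. In (c), at each
point $t$ of continuity we have $U_t\subset\cU_t$ and $U_t^\perp\subset\cL_t$. Hence
$E_{X_p}(t,\infty)\to U_t$ strongly. Apply dominated convergence to
$X_p\xi=\int_0^\infty E_{X_p}(t,\infty)\xi\,dt$.
\end{proof}

The next lemma records the relative position of two spectral families in a measure. It is proved in
Appendix \ref{A-A}.

\begin{lemma}\label{L-nu}
Let $\cM$ be finite and $A,B\in\cM$ self-adjoint. There is a unique probability measure
$\nu=\nu_{A,B}$ on $\bR^2$ such that
$$
\nu(I\times J)=\tau(E_A(I)\wedge E_B(J))
$$
whenever $I,J$ are half-lines, open or closed, pointing in the same direction. Its marginals are the
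spectral distributions of $A$ and $B$. If countably many half-lines $I_n,J_n$ all point in the same
direction, then
\begin{equation}\label{F-stair}
\tau\Bigl(\bigvee_n\bigl(E_A(I_n)\wedge E_B(J_n)\bigr)\Bigr)\ge\nu\Bigl(\bigcup_nI_n\times J_n\Bigr).
\end{equation}
\end{lemma}

We say that $A$ has \emph{pure point spectrum} if its eigenprojections $P_a$ sum to the identity.

\begin{thm}\label{T-Z}
Let $A,B\ge0$, and assume one of the following:
\begin{itemize}
\item[(i)] $A,B$ belong to a finite von Neumann algebra and $A$ has pure point spectrum;
\item[(ii)] $A$ is compact.
\end{itemize}
For $a,b>0$ put $R_a(b):=r\bigl(P_a(E_A[0,a]\wedge E_B(b,\infty))\bigr)$. Then $Z_p$ converges
strongly to
$$
Z(A,B):=\sum_{a>0}a\int_0^\infty R_a(b)\,db,
$$
which commutes with $A$. In case (ii) the convergence is in norm.
\end{thm}

\begin{proof}
We apply Lemma \ref{L-crit} to $X_p=Z_p$. Fix $a,b>0$.

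Let $\xi$ be a unit vector in $E_A[0,a]\wedge E_B(b,\infty)$. Then
$\xi_p:=a^{-p/2}A^{p/2}\xi\to P_a\xi$. From $b^p\xi\xi^*\le B^p$ we get
$(ab)^p\xi_p\xi_p^*\le Z_p^p$. Hence
\begin{equation}\label{F-R}
R_a(b)\subset\cU_t\qquad\mbox{if }ab>t.
\end{equation}

Next put $N:=E_A[a,\infty)$, $N':=E_A(a,\infty)$ and $F:=E_B[0,b]$. For a unit vector
$\xi\in N\wedge F$ let $\xi_p:=a^{p/2}A^{-p/2}\xi$, the inverse being taken on $N$. Then
$\xi_p\to P_a\xi$ and $\<\xi_p,Z_p^p\xi_p\>=a^p\<\xi,B^p\xi\>\le(ab)^p$. Hence
\begin{equation}\label{F-S}
S_a(b):=r(P_a(N\wedge F))\subset\cL_t\qquad\mbox{if }ab<t.
\end{equation}

Since $P_a=N-N'$, the modular law \eqref{F-mod}, which is available in both cases, gives
\begin{align*}
P_a-R_a(b)&=P_a\wedge(N'^\perp\wedge F^\perp)^\perp=\bigl(N\wedge(N'\vee F)\bigr)-N'\\
&=\bigl(N'\vee(N\wedge F)\bigr)-N'=S_a(b).
\end{align*}
Thus the decreasing family $U_s:=\sum_{a>0}R_a(s/a)$ has $U_s^\perp=P_0+\sum_{a>0}S_a(s/a)$. Also
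$Z_pP_0=0$. By \eqref{F-R} and \eqref{F-S}, Lemma \ref{L-crit}(c) applies, and
$Z_p\to\int_0^\infty U_s\,ds=Z(A,B)$ strongly. The limit commutes with $A$ because $R_a(b)\le P_a$.

In case (ii), operator monotonicity of $x^{1/p}$ gives $Z_p\le\|B\|A$ for $p\ge1$. Therefore
$\|Z_pE_A[0,\eps]\|^2\le\eps\|A\|\|B\|^2$, and the same holds for the limit. Since
$E_A(\eps,\infty)$ has finite rank, strong convergence implies norm convergence.
\end{proof}

The spectral distribution of $Z_p$ converges without any condition on $A$. Let $\mu_{A,B}$ be the
image of $\nu_{-A,B}$ under $(a,b)\mapsto(-a,b)$, so that
$$
\mu_{A,B}([0,a]\times(b,\infty))=\tau(E_A[0,a]\wedge E_B(b,\infty)).
$$

\begin{cor}\label{C-dist}
Let $\cM$ be finite and $A,B\in\cM_+$. For every continuous function $h$ on $[0,\infty)$,
$$
\lim_{p\to\infty}\tau(h(Z_p))=\int h(ab)\,d\mu_{A,B}(a,b).
$$
\end{cor}

\begin{proof}
First let $A$ have finite spectrum. With $Q=E_A[0,a]\wedge E_B(b,\infty)$, the projection
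$R_a(b)=r(P_aQ)$ is equivalent to $Q-Q\wedge P_a^\perp$, and
$Q\wedge P_a^\perp=E_A[0,a)\wedge E_B(b,\infty)$. So $\tau(R_a(b))=\mu_{A,B}(\{a\}\times(b,\infty))$.
In the preceding proof we thus have $\tau(U_t)=\mu_{A,B}\{ab>t\}$, and the assertion follows.

In general we may assume that $h$ is increasing. Take increasing step functions with
$0\le g_-(x)\le x\le g_+(x)\le g_-(x)+\eps$ on $[0,\|A\|]$. The operator $Z_p(A,B)$ has the same
distribution as $(B^{p/2}A^pB^{p/2})^{1/p}$, and $\tau(h(X^{1/p}))$ is increasing in $X\ge0$ (see
\cite{FK}). Hence $\tau(h(Z_p))$ lies between the two numbers $\tau(h(Z_p(g_\pm(A),B)))$. These tend
to $\int h(g_\pm(a)b)\,d\mu_{A,B}$, because $\mu_{g_\pm(A),B}$ is the image of $\mu_{A,B}$ under
$(a,b)\mapsto(g_\pm(a),b)$. Let $\eps\to0$.
\end{proof}

\section{The matrix case}\label{S-matrix}

For matrices we give a second, elementary proof, which yields an algorithm and a rate. Write
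$$
A=\sum_{k=1}^da_kv_kv_k^*,\qquad B=\sum_{k=1}^db_kw_kw_k^*,
$$
where $a_1\ge\dots\ge a_d\ge0$, $b_1\ge\dots\ge b_d\ge0$, and $V=[v_1\cdots v_d]$,
$W=[w_1\cdots w_d]$ are unitary. The notation $X_p\asymp Y_p$ means that $c^{-1}Y_p\le X_p\le cY_p$
for all large $p$, with $c$ independent of $p$. If $Y_p^{1/p}$ is bounded, operator monotonicity
then gives $X_p^{1/p}=Y_p^{1/p}+O(1/p)$.

\begin{lemma}\label{L-GS}
Let $c_1\ge\dots\ge c_d\ge0$. Let $Y=[y_1\cdots y_d]$ be invertible, and let $u_1,\dots,u_d$ be the
Gram-Schmidt orthonormalization of $y_1,\dots,y_d$. With the Hilbert-Schmidt norm,
$$
\|Y^{-1}\|_{\rm HS}^{-2}\sum_kc_ku_ku_k^*\le\sum_kc_ky_ky_k^*\le\|Y\|_{\rm HS}^2\sum_kc_ku_ku_k^*.
$$
\end{lemma}

\begin{proof}
We have $y_ky_k^*\le\|y_k\|^2\sum_{j\le k}u_ju_j^*$. Also $u_k=\sum_{j\le k}t_{jk}y_j$ with
$\sum_{j,k}|t_{jk}|^2=\|Y^{-1}\|_{\rm HS}^2$, and the Schwarz inequality gives
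$u_ku_k^*\le(\sum_j|t_{jk}|^2)\sum_{j\le k}y_jy_j^*$. Multiply each inequality by $c_k$, use
$c_k\le c_j$ for $j\le k$, and sum over $k$.
\end{proof}

Gaussian elimination gives the Bruhat decomposition $V^*W=T_1\Pi T_2$. Here $T_1$ is lower
triangular, $T_2$ is upper triangular, and $\Pi$ is a permutation matrix, with ones in the positions
$(k,\pi(k))$. The permutation $\pi$ is determined by the rule that the upper left $i\times j$ corner
of $V^*W$ has rank $\#\{k\le i:\pi(k)\le j\}$. Let $x_k$ be the $k$th column of $VT_1$, and put
$y_k:=P_{a_k}x_k$. Both $x_k$ and $y_k$ lie in $\lin\{v_k,\dots,v_d\}$ and have a non-zero
$v_k$-component, so the $y_k$ form a basis.

\begin{thm}\label{T-matrix}
Orthonormalize the vectors $y_k$ in an order in which $a_kb_{\pi(k)}$ is non-increasing, and let
$u_k$ be the vector obtained from $y_k$. Then
$$
Z_p=\sum_{k=1}^da_kb_{\pi(k)}u_ku_k^*+O(1/p).
$$
If $A$ has simple spectrum, the limit is $V\diag(a_1b_{\pi(1)},\dots,a_db_{\pi(d)})V^*$.
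\end{thm}

\begin{proof}
The vector $x_k$ is column $\pi(k)$ of $WT_2^{-1}$. Orthonormalizing the columns of this matrix gives
the $w_j$ up to phases. So $B^p\asymp\sum_kb_{\pi(k)}^px_kx_k^*$ by Lemma \ref{L-GS}. Since
$x_k\in\lin\{v_k,\dots,v_d\}$, we can write $A^{p/2}x_k=a_k^{p/2}y_k(p)$ with $y_k(p)\to y_k$
exponentially fast; when $a_k=0$ take $y_k(p)=y_k$. Orthonormalizing the $y_k(p)$ in the chosen order
gives vectors $u_k(p)$ that tend to $u_k$ exponentially fast. By Lemma \ref{L-GS},
$$
Z_p^p\asymp\sum_k(a_kb_{\pi(k)})^py_k(p)y_k(p)^*\asymp\sum_k(a_kb_{\pi(k)})^pu_k(p)u_k(p)^*,
$$
and we take $p$th roots. If $A$ has simple spectrum, then $y_k$ is a multiple of $v_k$.
\end{proof}

The error is sharp: for rank one projections $A=vv^*$ and $B=ww^*$ one has
$Z_p=|\<v,w\>|^{2/p}A$.

\begin{cor}\label{C-Phi}
Let $\Phi:\bM_n\to\bM_d$ be a positive linear map, and let $A\in\bM_d$ and $B\in\bM_n$ be positive
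semidefinite. Put $C:=\int_0^\infty r(\Phi(E_B(t,\infty)))\,dt$. Then
$$
\bigl(A^{p/2}\Phi(B^p)A^{p/2}\bigr)^{1/p}=Z(A,C)+O(1/p).
$$
\end{cor}

\begin{proof}
Summing over the positive eigenvalues $b$ of $B$, we have $B^p\asymp\sum_bb^pE_B[b,\infty)$ and
$C^p\asymp\sum_bb^pE_C[b,\infty)$. The range of $\Phi(E_B[b,\infty))$ is $E_C[b,\infty)$. Hence
$\Phi(B^p)\asymp C^p$, and Theorem \ref{T-matrix} applies.
\end{proof}

For $A=I$ the limit is the one found in \cite[Theorem 2.4]{Hi}. Replacing $A$ by $A^2$ and taking
$\Phi(B_1\oplus\dots\oplus B_m)=\sum_kT_k^*B_kT_k$ identifies the limit in \cite[Theorem 6.2]{AL}.
The case $n=1$ gives $(A^pBA^p)^{1/p}\to Z(A^2,r(B))$, which solves \cite[Problem 2.12]{Hi}.

\section{Limit of $(A^p\,\sigma\,B^p)^{1/p}$ as $p\to\infty$}\label{S-mean}

Let $\sigma$ be an operator mean in the sense of Kubo and Ando \cite{KA}. Its representing function
$f$ is operator monotone with $f(1)=1$, and
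$A\,\sigma\,B=A^{1/2}f(A^{-1/2}BA^{-1/2})A^{1/2}$ for invertible $A$. The mean is monotone in both
variables. It satisfies the transformer inequality
$T(A\,\sigma\,B)T^*\le(TAT^*)\,\sigma\,(TBT^*)$, with equality for invertible $T$.

Call $\sigma$ \emph{regular} if both limits
$$
\alpha_0:=\lim_{x\searrow0}{\log f(x)\over\log x},\qquad
\alpha_\infty:=\lim_{x\to\infty}{\log f(x)\over\log x}
$$
exist. They then lie in $[0,1]$. Since $a^p\,\sigma\,b^p=a^pf((b/a)^p)$, regularity is equivalent to the
existence of the scalar limit $\phi(a,b):=\lim_p(a^p\,\sigma\,b^p)^{1/p}$ for all $a,b>0$. In that case
$$
\phi(a,b)=\begin{cases}a^{1-\alpha_0}b^{\alpha_0},&0<b\le a,\\
a^{1-\alpha_\infty}b^{\alpha_\infty},&0<a\le b.\end{cases}
$$
The limit also exists on the axes. We have $\phi(a,0)=a$ if $f(0)>0$, and $\phi(0,b)=b$ if
$\lim_{x\to\infty}f(x)/x>0$; otherwise the respective value is $0$.

\begin{example}
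Not every mean is regular, which answers the question in \cite[Section 3]{Hi} in the negative. Put
$s_n:=2^{4^n}$ and $g(x):=\sum_{n\ge1}s_n^{1/2}x/(x+s_n)$. Then $f=g/g(1)$ is operator monotone. We
have $g(s_n)\ge s_n^{1/2}/2$ and $g(s_n^2)\le2s_n^{1/2}+2$. So as $x\to\infty$, the ratio
$\log f(x)/\log x$ has upper limit at least $1/2$ and lower limit at most $1/4$.
\end{example}

For a regular mean, $A,B\ge0$ and $t>0$, define
\begin{equation}\label{F-UL}
U_t:=\bigvee_{\phi(a,b)>t}\bigl(E_A[a,\infty)\wedge E_B[b,\infty)\bigr),\qquad
L_t:=\bigvee_{\phi(a,b)<t}\bigl(E_A[0,a]\wedge E_B[0,b]\bigr),
\end{equation}
where $a,b$ range over $[0,\infty)$.

\begin{lemma}\label{L-UL}
For $X_p:=(A^p\,\sigma\,B^p)^{1/p}$ on any Hilbert space, $U_t\subset\cU_t$ and $L_t\subset\cL_t$.
\end{lemma}

\begin{proof}
Note that $\|X_p\|\le\max\{\|A\|,\|B\|\}$. Let $\xi$ be a unit vector. If
$\xi\in E_A[a,\infty)\wedge E_B[b,\infty)$, then
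$$
X_p^p\ge(a^p\xi\xi^*)\,\sigma\,(b^p\xi\xi^*)=(a^p\,\sigma\,b^p)\,\xi\xi^*.
$$
If $\xi\in E_A[0,a]\wedge E_B[0,b]$, the transformer inequality with $T=\xi\xi^*$ gives
$$
\<\xi,X_p^p\xi\>\le\<\xi,A^p\xi\>\,\sigma\,\<\xi,B^p\xi\>\le a^p\,\sigma\,b^p.
$$
Apply Lemma \ref{L-crit}(a) and (b).
\end{proof}

\begin{thm}\label{T-mean}
Let $\cM$ be finite, $A,B\in\cM_+$, and $\sigma$ a regular mean. Then
$$
\lim_{p\to\infty}(A^p\,\sigma\,B^p)^{1/p}=\int_0^\infty U_t\,dt
$$
strongly. The spectral distribution of the limit is the image of $\nu_{A,B}$ under $\phi$. In
particular, \eqref{F-G} holds strongly.
\end{thm}

\begin{proof}
The function $\phi$ is increasing in each variable. Its restrictions to the open quadrant and to each
open half-axis are continuous. Hence $\{\phi>t\}$ is the union of the sets
$[a,\infty)\times[b,\infty)$ over its rational points $(a,b)$. Likewise $\{\phi<t\}$ is the union of the
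sets $[0,a]\times[0,b]$ over its rational points. With $\nu=\nu_{A,B}$, \eqref{F-stair} gives
$$
\tau(U_t)\ge\nu\{\phi>t\},\qquad\tau(L_t)\ge\nu\{\phi<t\}.
$$
By Lemma \ref{L-UL}, $U_t\perp L_t$. For all but countably many $t$ we have $\nu\{\phi=t\}=0$, and
then $U_t+L_t=I$ and $\tau(U_t)=\nu\{\phi>t\}$. Since $U_t$ decreases and $L_t$ increases with $t$, it
follows that $U_s^\perp\le L_t$ whenever $s<t$. Lemma \ref{L-crit}(c) now applies. For $\sigma=\#$ we
have $\phi(a,b)=\sqrt{ab}$, and squaring the limit gives \eqref{F-G}.
\end{proof}

For matrices, keep the notation of Section \ref{S-matrix}, but use the Bruhat decomposition
$V^*W=T_1\Pi T_2$ in which both $T_1$ and $T_2$ are upper triangular. Let $\Pi$ have ones in the
positions $(k,\rho(k))$, and let $x_k$ be the $k$th column of $VT_1$. Then
\begin{equation}\label{F-flags}
\lin\{v_1,\dots,v_i\}\cap\lin\{w_1,\dots,w_j\}=\lin\{x_k:k\le i,\ \rho(k)\le j\}.
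\end{equation}

\begin{thm}\label{T-Gmatrix}
Let $A,B\in\bM_d$ be positive semidefinite. Orthonormalize the $x_k$ in an order in which
$a_kb_{\rho(k)}$ is non-increasing, and let $u_k$ be the vector obtained from $x_k$. Then
$$
G_p=\sum_{k=1}^da_kb_{\rho(k)}u_ku_k^*+O(1/p).
$$
The eigenvalues of the limit are the numbers $a_kb_{d+1-k}$, up to order, if and only if for all
$a,b\ge0$ the subspaces $E_A(a,\infty)$ and $E_B(b,\infty)$ have zero intersection or span $\bC^d$.
\end{thm}

\begin{proof}
By Lemma \ref{L-GS}, $A^p\asymp\sum_ka_k^px_kx_k^*$ and $B^p\asymp\sum_kb_{\rho(k)}^px_kx_k^*$.
Monotonicity and congruence invariance of $\#$, followed by Lemma \ref{L-GS}, give
$$
A^p\,\#\,B^p\asymp\sum_k(a_kb_{\rho(k)})^{p/2}x_kx_k^*\asymp\sum_k(a_kb_{\rho(k)})^{p/2}u_ku_k^*.
$$
This proves the formula. For $a,b\ge0$ let $i,j$ be the ranks of $E_A(a,\infty)$ and $E_B(b,\infty)$.
By \eqref{F-flags},
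\begin{align*}
\#\{k:a_k>a,\ b_{\rho(k)}>b\}&=\dim\bigl(E_A(a,\infty)\wedge E_B(b,\infty)\bigr)\\
&\ge(i+j-d)_+=\#\{k:a_k>a,\ b_{d+1-k}>b\}.
\end{align*}
The stated condition means equality for all $a,b\ge0$. If it holds, the lists $(a_k,b_{\rho(k)})$ and
$(a_k,b_{d+1-k})$ contain the same pairs of positive numbers with the same multiplicities, so the
products agree up to order. If it fails at $(a,b)$, it fails on a small square with this lower left
corner. Integration over $a,b\ge0$ then gives $\sum_ka_kb_{\rho(k)}>\sum_ka_kb_{d+1-k}$.
\end{proof}

The second assertion settles the minimal case asked for in \cite[Section 5]{AH}. The error is again
sharp: for $A=\diag(2,1)$ and $B=vv^*$ with $v=(1,1)^T/\sqrt2$, one has
$G_p=((1+2^{-p})/2)^{-1/p}B$.

\begin{cor}\label{C-compact}
If $A,B\ge0$ are compact, then \eqref{F-G} holds in norm.
\end{cor}

\begin{proof}
Let $G$ be the right-hand side of \eqref{F-G}. Take $c\ge\max\{\|A\|,\|B\|\}$ and $0<\eps<c$. Put
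$A^-:=AE_A(\eps,\infty)$ and $A^+:=\max\{A,\eps\}$, and define $B^\pm$ in the same way. Each pair
$(A^\pm,B^\pm)$ generates a finite-dimensional algebra, so the corresponding $G_p^\pm$ converge in
norm to operators $G^\pm$ given by \eqref{F-G}. If $ab>c\eps$ and $a,b\le c$, then $a,b>\eps$. So the
integrands for $G^\pm$ and $G$ agree for $t\ge c\eps$, whence $\|G^\pm-G\|\le c\eps$. Finally,
$G_p^-\le G_p\le G_p^+$ for $p\ge2$, and $\eps$ is arbitrary.
\end{proof}

\section{Extension to more than two operators}\label{S-Karcher}

Let $\cM$ be finite, and fix weights $\omega_1,\dots,\omega_n>0$ with sum $1$. For positive invertible
$A_1,\dots,A_n$, the Karcher mean $\Lambda(A_1,\dots,A_n)$ is the unique positive invertible solution
$X$ of
$$
\sum_i\omega_i\log(X^{-1/2}A_iX^{-1/2})=0.
$$
It is monotone and positively homogeneous \cite{LL}. By uniqueness it belongs to $\cM$ if the $A_i$
do. For arbitrary $A_i\ge0$ it is defined as the decreasing limit of
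$\Lambda(A_1+\eps I,\dots,A_n+\eps I)$ as $\eps\searrow0$, and it remains monotone. We study
$$
K_p:=\Lambda(A_1^p,\dots,A_n^p)^{1/p}.
$$

For $A\in\cM_+$ and a projection $P\in\cM$, let $A_P:=\int_0^\infty P\wedge E_A(s,\infty)\,ds$. This is
the spectral shorted operator of \cite{ACS}. Define
$$
\deg_A(P):=\tau(P\log A_P)\in[-\infty,\infty),\qquad
\Psi_t(P):=\sum_i\omega_i\deg_{A_i}(P)-\tau(P)\log t\quad(t>0).
$$
Multiplying all the $A_i$ and $t$ by the same constant does not change $\Psi_t$. So in the proofs we
assume $A_i\le I$. For $A\le I$,
\begin{equation}\label{F-deg}
\deg_A(P)=-\int_0^1\bigl\{\tau(P)-\tau(P\wedge E_A(s,\infty))\bigr\}\,{ds\over s}.
\end{equation}

\begin{lemma}\label{L-HN}
For each $t>0$ the function $\Psi_t$ attains its maximum on the projections of $\cM$. If $s<t$, every
maximizer of $\Psi_t$ is contained in every maximizer of $\Psi_s$. Hence the maximizer is unique for
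all but countably many $t$. It is $0$ for $t>\max_i\|A_i\|$.
\end{lemma}

\begin{proof}
The expression in braces in \eqref{F-deg} equals $\tau(P\vee E)-\tau(E)$, where $E=E_A(s,\infty)$. It is
increasing in $P$ and continuous along increasing sequences. By \eqref{F-par} and
$(P\vee E)\wedge(Q\vee E)\ge(P\wedge Q)\vee E$, it is also submodular. It follows that
\begin{equation}\label{F-super}
\Psi_t(P\vee Q)+\Psi_t(P\wedge Q)\ge\Psi_t(P)+\Psi_t(Q).
\end{equation}
It also follows that $\Psi_t$ is continuous along increasing sequences, and that
$\Psi_t(P)\ge\limsup\Psi_t(P_k)$ if $P_k\searrow P$.

The supremum of $\Psi_t$ lies in $[0,|\log t|]$. Put $e(P):=\sup\Psi_t-\Psi_t(P)$, so that
$e(P\vee Q)\le e(P)+e(Q)$. Choose $P_k$ with $e(P_k)\le2^{-k}$. Then
$e(\bigvee_{k\ge m}P_k)\le2^{1-m}$, and so $\bigwedge_m\bigvee_{k\ge m}P_k$ is a maximizer.

If $P$ maximizes $\Psi_s$, then \eqref{F-super} gives
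\begin{equation}\label{F-meet}
\Psi_s(P\wedge Q)\ge\Psi_s(Q)\qquad\mbox{for every }Q.
\end{equation}
For $t>s$ this reads $\Psi_t(P\wedge Q)\ge\Psi_t(Q)+\tau(Q-P\wedge Q)\log(t/s)$. If $Q$ maximizes
$\Psi_t$, we conclude that $Q\le P$. Any choice of maximizers is therefore a decreasing family, and
the maximizer is unique at its points of continuity. Finally, $\Psi_t(P)<0$ if $t>1$ and $P\ne0$,
which gives the last assertion by scaling.
\end{proof}

\begin{thm}\label{T-K}
Let $\cM$ be finite and $A_1,\dots,A_n\in\cM_+$. For each $t>0$ let $H_t$ be a maximizer of $\Psi_t$.
Then, strongly,
$$
\lim_{p\to\infty}\Lambda(A_1^p,\dots,A_n^p)^{1/p}=K:=\int_0^\infty H_t\,dt.
$$
\end{thm}

\begin{proof}
Here we assume $\eps I\le A_i\le I$ for some $\eps>0$. The non-invertible case is deduced in Appendix
\ref{A-B}. Let $\mathcal C:=\{Y\in\cM:\eps I\le Y\le I\}$, so that $K_p\in\mathcal C$. By
\eqref{F-deg},
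\begin{equation}\label{F-Psi}
\Psi_t(P)=\sum_i\omega_i\int_\eps^1\tau(P\wedge E_{A_i}(s,\infty))\,{ds\over s}-\tau(P)\log(t/\eps).
\end{equation}
For $t<\eps$ this is strictly increasing in $P$, so $H_t=I$. Thus $K\in\mathcal C$ as well.

We use the following facts from \cite[Section 3]{AnL}. On the positive invertible elements of $\cM$,
$\delta(X,Y):=\|\log(X^{-1/2}YX^{-1/2})\|_2$ is a metric invariant under congruences. It satisfies
$\delta(X,Y)\ge\|\log X-\log Y\|_2$, and $p\mapsto\delta(X^p,Y^p)$ is convex. Since this convex
function vanishes at $p=0$, the quantity
$$
F_p(Y):=p^{-2}\sum_i\omega_i\,\delta(Y^p,A_i^p)^2
$$
increases with $p$. Let $F_\infty(Y)$ be its limit.

\medskip\noindent
{\it Step 1: $K$ minimizes $F_\infty$ on $\mathcal C$.}\enspace
For $Y\in\mathcal C$ we have $p^{-2}\delta(Y^p,A_i^p)^2=\tau\bigl((\log Z_p(Y^{-1},A_i))^2\bigr)$. The
measure $\mu_{Y^{-1},A_i}$ is the image of $\nu_{Y,A_i}$ under $(y,a)\mapsto(1/y,a)$. So Corollary
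\ref{C-dist} gives
$$
F_\infty(Y)=\sum_i\omega_i\int\bigl(\log(a/\eps)-\log(y/\eps)\bigr)^2\,d\nu_{Y,A_i}(y,a).
$$
Expand the square, and insert
$$
\log^2(y/\eps)=2\int_\eps^y\log(t/\eps)\,{dt\over t},\qquad
\log(y/\eps)\log(a/\eps)=\int_\eps^y\!\!\int_\eps^a{ds\over s}\,{dt\over t}.
$$
By Fubini's theorem and \eqref{F-Psi},
$$
F_\infty(Y)=\sum_i\omega_i\|\log(A_i/\eps)\|_2^2-2\int_\eps^1\Psi_t(E_Y(t,\infty))\,{dt\over t}.
$$
For $Y=K$ the integrand is maximal for almost every $t$.

\medskip\noindent
{\it Step 2: $K_p$ converges.}\enspace
Write $X':=K_p^{-p/2}X^pK_p^{-p/2}$ for $X\in\mathcal C$. The Karcher equation says that
$\sum_i\omega_i\log A_i'=0$. Hence
$$
p^2F_p(Y)\ge\sum_i\omega_i\|\log Y'-\log A_i'\|_2^2=\delta(Y^p,K_p^p)^2+p^2F_p(K_p).
$$
With $m(p):=F_p(K_p)$, this gives
\begin{equation}\label{F-var}
F_p(Y)\ge m(p)+\|\log Y-\log K_p\|_2^2.
\end{equation}
Therefore, for $q<p$,
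$$
m(p)\ge F_q(K_p)\ge m(q)+\|\log K_p-\log K_q\|_2^2.
$$
So $m(p)$ increases to a limit $m(\infty)$, and $m(\infty)\le F_\infty(K)<\infty$ by \eqref{F-var}. It
follows that the bounded family $\log K_p$ is Cauchy in $\|\cdot\|_2$. Thus $K_p$ converges strongly to
some $X\in\mathcal C$.

\medskip\noindent
{\it Step 3: $X=K$.}\enspace
Each $F_q$ is strongly continuous on $\mathcal C$, so $F_q(X)=\lim_pF_q(K_p)\le m(\infty)$. By Step 1,
$F_\infty(K)\le F_\infty(X)\le m(\infty)$. Now \eqref{F-var} with $Y=K$ gives
$\|\log K-\log K_p\|_2^2\le m(\infty)-m(p)\to0$.
\end{proof}

For matrices the degree is easy to read off. The eigenvalues of $A_P$ on $P$ are the $a_k$ for those
$k$ at which $\dim(P\cap\lin\{v_1,\dots,v_k\})$ increases. The spectral subspaces of $K$ form the
Harder-Narasimhan filtration of $\bC^d$ with respect to the weighted spectral filtrations of the
$A_i$. In particular,
$$
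\|K\|=\max_{P\ne0}\Bigl(\prod_i\det\bigl((A_i)_P|_P\bigr)^{\omega_i}\Bigr)^{1/\dim P}.
$$

\begin{example}
Let $A_i\in\bM_2$ have eigenvalues $\lambda_i>\lambda_i'>0$, and suppose that the eigenlines for the
$\lambda_i$ are distinct. Put $\ell_i:=\omega_i\log(\lambda_i/\lambda_i')$. If no $\ell_i$ exceeds the
sum of the others, then $K=\prod_i(\lambda_i\lambda_i')^{\omega_i/2}I$. If $\ell_1>\sum_{i>1}\ell_i$,
then $K$ has the eigenvectors of $A_1$, with the respective eigenvalues
$\lambda_1^{\omega_1}\prod_{i>1}(\lambda_i')^{\omega_i}$ and
$(\lambda_1')^{\omega_1}\prod_{i>1}\lambda_i^{\omega_i}$.
\end{example}

\section{The range of validity}\label{S-fail}

We now show that the hypotheses of the preceding theorems cannot be dropped. The counterexamples
for $Z_p$ come from a series in which each term in turn becomes dominant.

\begin{lemma}\label{L-dom}
Let $A\in\cM$ with $A\ge\eps I$, $\eps>0$. Let $V_1,V_2,\dots\in\cM$ be partial isometries with a
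common initial projection $e$, such that each $V_nV_n^*$ commutes with $A$. Suppose that the
invertible elements $D_n:=V_n^*AV_n$ of $e\cM e$ satisfy $\|D_k^pD_n^{-p}\|\to0$ as $p\to\infty$
whenever $k<n$. Then there are a projection $B\in\cM$ and numbers $p_n\to\infty$ such that
$Q_n:=r(Z_{p_n})$ satisfies
$$
\|Q_n-V_nV_n^*\|\to0,\qquad\eps Q_n\le Z_{p_n}\le\|A\|Q_n.
$$
\end{lemma}

\begin{proof}
Put $c_1:=1$. Given $c_1,\dots,c_n>0$, choose first $p_n\ge n$ and then $0<c_{n+1}\le c_n/2$ so that
$$
\sum_{k<n}{c_k\over c_n}\,\|D_k^{p_n/2}D_n^{-p_n/2}\|\le{1\over n},\qquad
{2c_{n+1}\over c_n}\Bigl({\|A\|\over\eps}\Bigr)^{p_n/2}\le{1\over n}.
$$
Let $T:=\sum_kc_kV_k$ and $B:=r(T)$. Since $A^sV_k=V_kD_k^s$, the operator
$$
T_n:=c_n^{-1}A^{p_n/2}TD_n^{-p_n/2}=\sum_k{c_k\over c_n}\,V_kD_k^{p_n/2}D_n^{-p_n/2}
$$
satisfies $T_n=T_ne$ and $\|T_n-V_n\|\le2/n$. Also $r(T_n)=r(A^{p_n/2}B)=Q_n$. For $n>2$ we thus have
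$Q_n=T_n(T_n^*T_n)^{-1}T_n^*$, with the inverse taken in $e\cM e$. This proves the first assertion. The
second holds because $Z_p^p$ and $BA^pB$ have the same non-zero spectrum, which lies in
$[\eps^p,\|A\|^p]$.
\end{proof}

\begin{thm}\label{T-Zfail}
\begin{itemize}
\item[(1)] Let $\cM$ be a factor of type II$_1$ and $A\in\cM_+$. Then $Z_p(A,B)$ converges strongly
for every $B\in\cM_+$ if and only if $A$ has pure point spectrum.
\item[(2)] Let $\cM$ be a von Neumann algebra. If $\cM$ is finite of type I, then $Z_p(A,B)$ converges
strongly for all $A,B\in\cM_+$. Otherwise there are $A,B\in\cM_+$ for which it does not converge even
weakly.
\end{itemize}
\end{thm}

\begin{proof}
(1)\enspace Sufficiency is Theorem \ref{T-Z}. Suppose that $A$ does not have pure point spectrum.
Cutting down by a spectral projection of $A$, we may assume that $A\ge\eps I$ and that $A$ has no
eigenvalues. Then $A=g(x)$, where $x\in\cM$ is uniformly distributed on $[0,1]$ and the quantile
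function $g$ of $A$ is strictly increasing on $(0,1)$.

Put $N_n:=4^{n+1}$ and $s_n:=1/2-4^{-n}$. For $0\le j<N_n/4$ let
$$
I_{n,j}:=\Bigl[{j\over N_n},{j+1\over N_n}\Bigr),\qquad
J_{n,j}:=\Bigl[s_n+{2j\over N_n},\,s_n+{2j+1\over N_n}\Bigr).
$$
The projections $E_x(I_{n,j})$ and $E_x(J_{n,j})$ have equal traces, so they are equivalent. Choose a
partial isometry from the first onto the second, and let $V_n$ be the sum of these over $j$. The
initial projection of $V_n$ is $e=E_x[0,1/4)$, and $V_nV_n^*=E_x(\bigcup_jJ_{n,j})$ commutes with $A$.

Let $k<n$. Each $I_{k,j}$ is a union of intervals $I_{n,j'}$, so $D_k$ and $D_n$ both commute with
$E_x(I_{k,j})$. Since $s_n\ge s_k+3/N_k$, on this subspace we have
$$
D_k\le g\Bigl(s_k+{2j+1\over N_k}\Bigr)<g\Bigl(s_k+{2j+3\over N_k}\Bigr)\le D_n.
$$
There are finitely many $j$, so $\|D_k^pD_n^{-p}\|\to0$. Take $B$, $p_n$ and $Q_n$ from Lemma
\ref{L-dom}. If $Z_p$ converged strongly, then $Q_n=\min\{Z_{p_n}/\eps,1\}$ would converge strongly,
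necessarily to a projection. But $V_nV_n^*$, and hence $Q_n$, converges weakly to
${1\over2}E_x[1/2,1]$, which is not a projection.

(2)\enspace A finite algebra of type I is a direct sum of algebras $L^\infty(\Omega_d;\bM_d)$. There
$Z_p$ is bounded and converges pointwise, hence strongly.

Any other von Neumann algebra has a summand that is of type II$_1$ or properly infinite. So it
contains a copy, possibly non-unital, of the hyperfinite II$_1$ factor $\cR\cong\bM_2\otimes\cR$. Take
$A,V_n\in\cR$ as in (1), and let $f_{ij}$ be the matrix units of $\bM_2$. Apply Lemma \ref{L-dom} to
$I\otimes A$, with the partial isometries $f_{11}\otimes V_n$ for odd $n$ and $f_{21}\otimes V_n$ for
even $n$. Then $\tau((f_{11}\otimes I)Q_n)$ tends to $1/8$ along odd $n$ and to $0$ along even $n$.
Since $\eps Q_n\le Z_{p_n}\le\|A\|Q_n$, the numbers $\tau((f_{11}\otimes I)Z_{p_n})$ do not converge.
\end{proof}

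\begin{thm}\label{T-Gfail}
Let $\cM\ne0$ be a von Neumann algebra and $\sigma$ an operator mean. The following are equivalent:
\begin{itemize}
\item[(i)] $(A^p\,\sigma\,B^p)^{1/p}$ converges strongly for all invertible $A,B\in\cM_+$;
\item[(ii)] $(A^p\,\sigma\,B^p)^{1/p}$ converges weakly for all invertible $A,B\in\cM_+$;
\item[(iii)] $\sigma$ is regular, and either $\cM$ is finite or $\alpha_0,\alpha_\infty\in\{0,1\}$.
\end{itemize}
\end{thm}

\begin{proof}
(i) $\Rightarrow$ (ii) is clear.

(iii) $\Rightarrow$ (i).\enspace The finite case is Theorem \ref{T-mean}. If
$\alpha_0,\alpha_\infty\in\{0,1\}$, then for $a,b>0$ the function $\phi(a,b)$ is one of $a$, $b$,
$\max\{a,b\}$ and $\min\{a,b\}$. Let $s<u<t$, and put $E:=E_A[u,\infty)$ and $F:=E_B[u,\infty)$. In the
four cases let $Q$ be $E$, $F$, $E\vee F$ and $E\wedge F$, respectively. Since $A,B$ are bounded and
invertible, \eqref{F-UL} shows that $Q\le U_s$ and $Q^\perp\le L_t$. Hence $U_s^\perp\le L_t$, and
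Lemmas \ref{L-UL} and \ref{L-crit}(c) give strong convergence.

(ii) $\Rightarrow$ (iii).\enspace Scalars show that $\sigma$ is regular. Suppose that $\cM$ is not
finite and that $\alpha\in(0,1)$ is one of $\alpha_0,\alpha_\infty$. A direct summand of $\cM$ contains
a unital copy of $B(\ell^2)$, so it suffices to give a counterexample in $B(\ell^2)$.

Take an orthonormal basis $\xi,e_1,e_2,\dots,g_1,g_2,\dots$. Let $E_2$ be the closed span of the $e_n$,
and put $E_1:=E_2\oplus\bC\xi$. Let $\kappa:=2^{1/(1-\alpha)}$ and $\lambda:=2^{1/\alpha}$. Define $A$
to be $\kappa^2$ on $E_2$, $\kappa$ on $\bC\xi$, and $1$ on $E_1^\perp$. For an operator
$T:E_2\to E_2^\perp$ let $F_T$ be the projection onto its graph $\{\eta+T\eta:\eta\in E_2\}$, and put
$$
B_T:=\gamma\bigl(I+(\lambda-1)F_T\bigr),\qquad
\theta_p(T):=\gamma^{-\alpha}\<\xi,(A^p\,\sigma\,B_T^p)^{1/p}\xi\>.
$$
Here $\gamma:=\kappa^2$ if $\alpha=\alpha_\infty$, and $\gamma:=1/\lambda$ otherwise. With this choice,
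$\phi(\kappa^i,\gamma\lambda^j)=\gamma^\alpha2^{i+j}$ for $i=0,1,2$ and $j=0,1$. For fixed $p$, the
function $\theta_p$ is norm continuous.

Put $S_{2n-1}:=\xi e_n^*$ and $S_{2n}:=g_ne_n^*$, and let $T_m:=\sum_{k\le m}c_kS_k$ with $c_k>0$.
Then $A$ and $B_{T_m}$ generate a finite-dimensional algebra, so Theorem \ref{T-mean} applies to them.
The limit has its spectrum in $\gamma^\alpha\{1,2,4,8\}$, and its spectral projection for
$[4\gamma^\alpha,\infty)$ is
$$
Q:=E_2\vee(E_1\wedge F_{T_m}).
$$
If $m=2n-1$, then $e_n+c_m\xi\in E_1\wedge F_{T_m}$. So $\xi\in Q$ and $\lim_p\theta_p(T_m)\ge4$. If
$m=2n$, then $T_m\eta\in\bC\xi$ forces $\eta\perp e_1,\dots,e_n$, and hence $T_m\eta=0$. So $Q=E_2$ is
orthogonal to $\xi$, and $\lim_p\theta_p(T_m)\le2$.

Now put $c_1:=1$. Given $c_1,\dots,c_m$, choose $p_m\ge m$ with $\theta_{p_m}(T_m)$ within $1/4$ of
$\lim_p\theta_p(T_m)$. Then choose $0<c_{m+1}\le c_m/2$ so small that
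$|\theta_{p_m}(T)-\theta_{p_m}(T_m)|\le1/4$ whenever $\|T-T_m\|\le2c_{m+1}$. For $T:=\sum_kc_kS_k$ we
obtain $\theta_{p_m}(T)\ge7/2$ for odd $m$, and $\theta_{p_m}(T)\le5/2$ for even $m$. This contradicts
(ii).
\end{proof}

For $\sigma=\#$ the last construction also shows that $G_p$ does not converge weakly. Indeed, one
replaces $\theta_p(T)$ by $\gamma^{-1}\<\xi,G_p\xi\>$, whose limits for $T=T_m$ are at least $16$ for odd
$m$ and at most $4$ for even $m$. Together with Theorem \ref{T-mean}, this proves that $G_p$ converges
for all $A,B\in\cM_+$, strongly or weakly, if and only if $\cM$ is finite. The same holds for $K_p$
with any $n\ge2$ and any weights, because $\Lambda(A,B,\dots,B)$ is the mean with representing function
$x^{1-\omega_1}$.

\appendix

\section{Proof of Lemma \ref{L-nu}}\label{A-A}

For projections $E'\le E$ and $F'\le F$ we have $(E'\wedge F)\vee(E\wedge F')\le E\wedge F$. So
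\eqref{F-par} gives
$$
\tau(E\wedge F)-\tau(E'\wedge F)-\tau(E\wedge F')+\tau(E'\wedge F')\ge0.
$$
Thus the function $\tau(E_A(a,\infty)\wedge E_B(b,\infty))$ has non-negative rectangular increments. It
is right-continuous and vanishes when $a$ or $b$ is large. When one variable lies below the
corresponding spectrum, it reduces to the tail distribution of the other operator. It is therefore
equal to $\nu((a,\infty)\times(b,\infty))$ for a unique probability measure $\nu$, which has the stated
marginals. Continuity of $\wedge$ along monotone sequences extends the formula to closed upper
half-lines. The formula for lower half-lines follows from
$$
\tau(E^\perp\wedge F^\perp)=1-\tau(E)-\tau(F)+\tau(E\wedge F).
$$

It suffices to prove \eqref{F-stair} for finite families. Discard each quadrant contained in another,
and order the rest so that $I_1\supset\dots\supset I_m$ and $J_1\subset\dots\subset J_m$. Put
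$Q_k:=E_A(I_k)\wedge E_B(J_k)$. For $k\ge2$,
$$
(Q_1\vee\dots\vee Q_{k-1})\wedge Q_k\le E_A(I_k)\wedge E_B(J_{k-1}).
$$
By \eqref{F-par}, adjoining $Q_k$ increases the trace of the join by at least
$\nu(I_k\times J_k)-\nu(I_k\times J_{k-1})$. This is exactly the measure that $I_k\times J_k$ adds to the
union of the preceding quadrants. Summation over $k$ completes the proof.\qed

\section{Proof of Theorem \ref{T-K} for non-invertible operators}\label{A-B}

Let $0\le A_i\le I$. For $k\ge2$ put
$$
Q_k:=\bigwedge_iE_{A_i}(1/k,\infty),\qquad A_{i,k}^-:=(A_i)_{Q_k},\qquad A_{i,k}^+:=\max\{A_i,1/k\}.
$$
The formula $A^p=\int_0^\infty ps^{p-1}E_A(s,\infty)\,ds$ shows that
$(A_{i,k}^-)^p\le A_i^p\le(A_{i,k}^+)^p$. So the corresponding means satisfy
\begin{equation}\label{F-sand}
K_{p,k}^-\le K_p\le K_{p,k}^+,\qquad p\ge1.
\end{equation}
The operators $A_{i,k}^+$ are invertible in $\cM$, and the $A_{i,k}^-$ are invertible in $Q_k\cM Q_k$.
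By the case already proved,
$$
\lim_{p\to\infty}K_{p,k}^\pm=K_k^\pm:=\int_0^1H_{t,k}^\pm\,dt.
$$
Here $H_{t,k}^-$ maximizes $\Psi_t$ among the projections $P\le Q_k$. The projection $H_{t,k}^+$
maximizes the function $\Psi_t^k$ obtained from $\Psi_t$ by restricting the integrals \eqref{F-deg} to
$[1/k,1]$. Fix $t$ outside a countable set, so that $H_t$ and all the $H_{t,k}^\pm$ are the unique
maximizers. We show that $H_{t,k}^\pm\to H_t$.

The functions $\Psi_t^k$ decrease to $\Psi_t$, and $\Psi_t^k-\Psi_t^{k+1}$ is increasing in $P$. Put
$P=H_{t,k}^+$ and $Q=H_{t,k+1}^+$. By \eqref{F-meet}, $\Psi_t^k(P\wedge Q)\ge\Psi_t^k(Q)$, and
therefore $\Psi_t^{k+1}(P\wedge Q)\ge\Psi_t^{k+1}(Q)$. Uniqueness gives $Q\le P$. Let $H^+$ be the
decreasing limit of the $H_{t,k}^+$. For $k\ge j$,
$$
\Psi_t^j(H_{t,k}^+)\ge\Psi_t^k(H_{t,k}^+)\ge\Psi_t^k(H_t)\ge\Psi_t(H_t).
$$
Letting $k\to\infty$ and then $j\to\infty$ gives $\Psi_t(H^+)\ge\Psi_t(H_t)$. Thus $H^+=H_t$.

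Next put $P=H_{t,k}^-$ and $Q=H_{t,k+1}^-$. Since $P\wedge Q\le Q_k$, we have
$\Psi_t(P\wedge Q)\le\Psi_t(P)$. So \eqref{F-super} gives $\Psi_t(P\vee Q)\ge\Psi_t(Q)$. As
$P\vee Q\le Q_{k+1}$, uniqueness gives $P\le Q$. Let $H^-$ be the increasing limit of the $H_{t,k}^-$.
Since $\Psi_t(H_t)$ is finite, \eqref{F-deg} forces $H_t\le\bigwedge_iE_{A_i}(0,\infty)=\bigvee_kQ_k$.
Hence $H_t\wedge Q_k\nearrow H_t$, and
$$
\Psi_t(H^-)=\lim_k\Psi_t(H_{t,k}^-)\ge\lim_k\Psi_t(H_t\wedge Q_k)=\Psi_t(H_t).
$$
Thus $H^-=H_t$.

By dominated convergence, $\|K_k^\pm-K\|_1\to0$. Finally, \eqref{F-sand} gives
$$
\limsup_{p\to\infty}\|K_p-K\|_1\le\tau(K_k^+-K_k^-)+\|K_k^--K\|_1,
$$
and the right-hand side tends to $0$ as $k\to\infty$.\qed

\end{document}
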